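\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\K{\mathcal{K}}
\def\Y{\mathcal{Y}}
\def\MI{\mathcal{H}}
\def\Poi{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Large deviations for bootstrapped empirical measures\\
with arbitrary exchangeable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large deviations of bootstrapped empirical measures with
non-negative exchangeable weights, without any tail assumption. We give a
necessary and sufficient condition on the weights for the conditional and
unconditional principles to hold, and we describe all the rate functions that
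occur. As applications we treat normalized iid weights of any law, decide which
$\varphi$-divergences are bootstrap rate functions, and characterize the
schemes that reproduce Sanov's theorem.
\end{abstract}

\section{Introduction and main results}

Let $(Z_n)$ be random elements of a Polish space and let $R$ be a lower
semi-continuous (lsc) function from that space to $[0,\infty]$. The Large
Deviation Principle (LDP) with rate function $R$ consists of the bounds
\[
\liminf_{n\to\infty}\frac1n\log\P(Z_n\in G)\ge-\inf_G R,\qquad
\limsup_{n\to\infty}\frac1n\log\P(Z_n\in C)\le-\inf_C R
\]
for open $G$ and closed $C$. A \emph{weak} LDP asks for the second bound only
for compact $C$, and $R$ is \emph{good} when its level sets are compact. Our
reference for the general theory is \cite{dz98}.

\bigskip

Throughout, $(W^n_i)_{1\le i\le n}$ are non-negative random weights such that
\begin{itemize}
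\item[\bf(H1)] $W^n_1+\dots+W^n_n=n$;
\item[\bf(H2)] the law of $(W^n_1,\dots,W^n_n)$ is invariant under permutations.
\end{itemize}
Given observations $(X^n_i)_{1\le i\le n}$ in a Polish space $\Sigma$, we study
\[
L^n=\frac1n\sum_{i=1}^nW^n_i\delta_{X^n_i}\qquad\text{and}\qquad
V^n=\frac1n\sum_{i=1}^n\delta_{(W^n_i,X^n_i)}.
\]
Spaces $M_1(\cdot)$ of probability measures carry the weak topology.
Trashorras and Wintenberger \cite{tw14} proved LDPs for $V^n$ and $L^n$ under
three more hypotheses, whose labels we keep.
\begin{itemize}
\item[\bf(H3)] $\mathcal S^n=\frac1n\sum_i\delta_{W^n_i}$ obeys an LDP with a
good rate function $I^W$ on the laws of mean one, for the Wasserstein-1 distance.
\item[\bf(H4)] $\mathcal O^n=\frac1n\sum_i\delta_{X^n_i}$ obeys an LDP on
$M_1(\Sigma)$ with a good rate function $I^X$.
\item[\bf(H5)] For each $n$ the weights are independent of the observations.
\end{itemize}
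The \emph{conditional} setting is that of a deterministic array $(x^n_i)$ with
$\frac1n\sum_i\delta_{x^n_i}\to\mu$. Then $I^X$ vanishes at $\mu$ and is
infinite elsewhere. In this case we call $\mu$ the limit of the array and write
$\mathcal L^n$ for $L^n$.

Hypothesis (H3) rules out \emph{condensation}: it makes it superexponentially
unlikely that $o(n)$ weights carry a positive fraction of the mass. It fails for
the Bayesian bootstrap, for normalized Poisson weights and for heavy-tailed
weights. Even without condensation it is not necessary
(Section~\ref{sec:sharp}). The purpose of this paper is to remove it.

\bigskip

Outside (H3), the results we know of concern weights built from independent
variables. For unnormalized iid weights with only some exponential moments, the
rate function acquires a term linear in the singular part of the measure
\cite{ls87,n02}, and outlying observations start to matter \cite{mnp07}.
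Dirichlet weights on compact spaces are treated conditionally by Ganesh and
O'Connell \cite{go00} and unconditionally by Feng \cite{f21}. Feng also gives a
sufficient condition for an LDP on $[0,1]$ in terms of the values of $L^n$ on
finite partitions. Broniatowski and Stummer \cite{b21,bs23} treat normalized iid
weights on finite spaces and relate them to $\varphi$-divergences. The question
of which schemes are \emph{LD-efficient}, that is, have the rate function of the
original empirical measure, goes back to Barbe and Bertail \cite{bb95}. Efron's
bootstrap is conditionally LD-efficient \cite{bj88}, and several other schemes
are examined in \cite{tw14}.

\bigskip

We now introduce the objects needed for our statements. Write
$m(\theta)=\int w\,\theta(dw)$ and
\begin{gather*}
\nabla=\Big\{p=(p_j)_{j\ge1}:\ p_1\ge p_2\ge\dots\ge0,\ |p|:=\sum_jp_j\le1\Big\},\\
\Y=\{\theta\in M_1(\R_+):m(\theta)\le1\}\times\nabla,\qquad
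\Y_0=\{(\theta,p)\in\Y:m(\theta)+|p|\le1\}.
\end{gather*}
With coordinatewise convergence on $\nabla$, the space $\Y$ is compact and
metrizable, and $\Y_0$ is closed. Let $\Pi^n\in\nabla$ list the numbers $W^n_i/n$
in decreasing order, followed by zeros. We call $\Theta^n=(\mathcal S^n,\Pi^n)$
the \emph{profile} of the weights. At a limit point $(\theta,p)$, the law
$\theta$ describes the weights of order $1$ and $p$ those of order $n$. The mass
$1-m(\theta)-|p|$ sits at intermediate scales. The use of ranked macroscopic
weights is borrowed from the weak convergence theory of exchangeable arrays
\cite{k73}.

A \emph{limit rate} is the rate function $I$ of an LDP obeyed by
$(\Theta^n)_{n\in N}$ for some infinite set of integers $N$. Since $\Y$ is
compact, every infinite set of integers contains such an $N$ (\cite{p91},
\cite[Lemma 4.1.23]{dz98}). Limit rates are infinite outside $\Y_0$
(Lemma~\ref{lem:adm}). We call $I$ \emph{condensing} if $I(\theta,p)<\infty$ at
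some point with $m(\theta)<1$.

For $\rho\in M_1(\R_+\times\Sigma)$ let $\rho_1,\rho_2$ be its marginals and
write $\rho(dw,dx)=\rho_x(dw)\rho_2(dx)$. With $H$ the relative entropy, put
\[
\MI(\rho)=H(\rho|\rho_1\otimes\rho_2),\qquad F(\rho)(dx)=m(\rho_x)\,\rho_2(dx).
\]
Let $\mathcal M=\{\rho:m(\rho_1)\le1\}$. A triple
$(p,\rho,\nu)\in\nabla\times\mathcal M\times M_1(\Sigma)$ is \emph{admissible}
if there are points $y_j\in\Sigma$, not necessarily distinct, such that
\begin{equation}\label{eq:adm}
\nu\ \ge\ F(\rho)+\sum_{j\ge1}p_j\delta_{y_j}.
\end{equation}
For $\nu,\zeta\in M_1(\Sigma)$ define
\begin{equation}\label{eq:K}
\K_I(\nu;\zeta)=\inf\big\{\MI(\rho)+I(\rho_1,p):\ \rho_2=\zeta,\
(p,\rho,\nu)\text{ admissible}\big\}.
\end{equation}
A condensate can land on an observation that $\mathcal O^n$ hardly sees, so we
shall use a support condition.
\begin{itemize}
\item[\bf(H6)] Every $\zeta$ with $I^X(\zeta)<\infty$ is the limit of measures
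$\zeta_k$ with $\supp\zeta_k=\Sigma$ and $I^X(\zeta_k)\to I^X(\zeta)$.
\end{itemize}
This holds if $I^X$ is convex and finite at one measure $\mu$ of full support:
take $\zeta_k=(1-\frac1k)\zeta+\frac1k\mu$. For iid observations of law $\mu$ it
is therefore no restriction, conditionally or unconditionally, since one may
take $\Sigma=\supp\mu$. Our first theorem applies to all weights satisfying
(H1--H2).

\begin{theorem}\label{th1}
Assume {\rm(H4--H5)} and let $I$ be a limit rate, obtained along $N$. If $I$ is
condensing, assume also {\rm(H6)}. Along $N$, the triple $(\Pi^n,V^n,L^n)$ obeys
a weak LDP with rate function
\[
J(p,\rho,\nu)=\begin{cases}
\MI(\rho)+I(\rho_1,p)+I^X(\rho_2)&\text{if $(p,\rho,\nu)$ is admissible,}\\
+\infty&\text{otherwise,}\end{cases}
\]
and $L^n$ obeys a weak LDP with rate function
\[
K_I(\nu)=\min_{p,\rho}J(p,\rho,\nu)
=\inf_{\zeta\in M_1(\Sigma)}\{\K_I(\nu;\zeta)+I^X(\zeta)\}.
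\]
If $\Sigma$ is compact or $I$ is not condensing, both are full LDPs with good
rate functions. In the remaining case $K_I$ is not good.
\end{theorem}

Under (H3) there is a single limit rate, equal to $I^W(\theta)$ if $m(\theta)=1$
and $p=0$, and infinite otherwise. Then \eqref{eq:adm} reads $\nu=F(\rho)$. The
weak and Wasserstein-1 topologies agree on laws of mean one, so we recover the
LDPs of \cite{tw14} for $V^n$ and $L^n$. The word ``weak'' cannot be removed in
general: the upper bound for closed sets is false for the Bayesian bootstrap on
a non-compact space (Section~\ref{sec:sharp}).

Different limit rates may lead to the same function $\K_I$, so $L^n$ may obey an
LDP although $\Theta^n$ does not. The exact condition is the first of the
following two, which involve the weights only.
\begin{itemize}
\item[\bf(B)] For every $k$, the vector $b^{n,k}\in\R^k$ of block sums
$b^{n,k}_j=\frac1n\sum_{i:\lceil ki/n\rceil=j}W^n_i$ obeys an LDP.
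\item[\bf(UI)] For every $\eps>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\log
\P\Big(\frac1n\sum_i(W^n_i-M)_+\ge\eps\Big)=-\infty .
\]
\end{itemize}

\begin{theorem}\label{th2}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] Condition {\rm(B)} holds.
\item[\rm(b)] $\mathcal L^n$ obeys a weak LDP for at least one array, in some
Polish space, whose limit is non-atomic and has full support.
\item[\rm(c)] On every Polish space, all limit rates $I$ give the same function
$\K_I=:\K$.
\item[\rm(d)] $L^n$ obeys a weak LDP on every Polish space, for all observations
satisfying {\rm(H4--H6)}.
\end{itemize}
The rate function in {\rm(d)} is
$K(\nu)=\inf_\zeta\{\K(\nu;\zeta)+I^X(\zeta)\}$.
\end{theorem}

This yields the exact range of validity of the conclusion of \cite{tw14} for
$L^n$. It also shows that a support condition is needed under condensation.

\begin{corollary}\label{cor}
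$L^n$ obeys an LDP with a good rate function, on every Polish space and for all
observations satisfying {\rm(H4--H5)}, if and only if {\rm(B)} and {\rm(UI)}
hold. If {\rm(UI)} fails, every $\mu$ with $\supp\mu\ne\Sigma$ is the limit of
an array for which $\mathcal L^n$ obeys no weak LDP.
\end{corollary}

Next we ask which rate functions occur. A \emph{divergence function} is a convex
lsc map $\varphi:\R_+\to[0,\infty]$ that is finite near $1$ and vanishes at $1$.
Put
\[
a=\lim_{z\to\infty}\frac{\varphi(z)}z,\qquad
\psi(t)=\sup_{z\ge0}\{tz-\varphi(z)\},\qquad
D_\varphi(\nu|\mu)=\int\varphi(f)\,d\mu+a\,\nu^\perp(\Sigma),
\]
where $\nu=f\mu+\nu^\perp$ is the Lebesgue decomposition and $0\cdot\infty=0$.
For a measure $\xi$ on $\R_+$ let $\Lambda_\xi(t)=\log\int e^{tw}\xi(dw)$, and
let $\xi_t(dw)=e^{tw-\Lambda_\xi(t)}\xi(dw)$ when $\Lambda_\xi(t)$ is finite.

\begin{theorem}\label{th3}
Fix an array whose limit $\mu$ has full support.
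\begin{enumerate}
\item As the weights vary, the rate functions of the weak LDPs obeyed by
$\mathcal L^n$ are exactly the functions $\K_I(\cdot\,;\mu)$, where
$I:\Y\to[0,\infty]$ is lsc, has minimum $0$ and is infinite outside $\Y_0$.
\item Let $\mu$ be non-atomic and let $\varphi$ be a divergence function. Then
$D_\varphi(\cdot|\mu)$ is one of these rate functions if and only if
$\psi=\Lambda_\xi$ on $(-\infty,a)$ for some $\xi\in M_1(\R_+)$. In that case
all weights that produce $D_\varphi(\cdot|\mu)$ satisfy
$\frac1n\log\P(\mathcal S^n\in G)\to0$ for every open set $G$ containing $\xi$.
\end{enumerate}
\end{theorem}

No independence is assumed in the second part: the law $\xi$ is extracted from
the rate function. For $D_\varphi=H$ it is the Poisson law $\Poi(1)$, and more
can be said. For non-atomic $\mu$ and $m(\theta)=1$ let
\[
I_*(\theta)=\sup\Big\{\int m(\rho_x)\log m(\rho_x)\,\mu(dx)-\MI(\rho):\
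\rho_1=\theta,\ \rho_2=\mu,\ \MI(\rho)<\infty\Big\}.
\]
This does not depend on $\mu$, because all non-atomic Polish probability spaces
are isomorphic.

\begin{theorem}\label{th4}
Let $\mu$ be non-atomic with full support.
\begin{enumerate}
\item For an array with limit $\mu$, $\mathcal L^n$ obeys an LDP with rate
function $H(\cdot|\mu)$ if and only if every limit rate $I$ has the following
two properties.
\begin{itemize}
\item[\rm(E1)] $I$ is not condensing, and $I(\theta,0)\ge I_*(\theta)$ whenever
$m(\theta)=1$.
\item[\rm(E2)] $I(\theta,0)=H(\theta|\Poi(1))$ whenever $m(\theta)=1$ and
$\theta$ is a finite mixture of Poisson laws $\Poi(z)$, $z>0$.
\end{itemize}
\item For iid observations of law $\mu$, independent of the weights, $L^n$ obeys
an LDP with rate function $H(\cdot|\mu)$ if and only if
\[
\lim_{n\to\infty}\frac1n\log\P\Big(\frac1n\sum_i|W^n_i-1|\ge\eps\Big)=-\infty
\qquad\text{for every }\eps>0 .
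\]
\end{enumerate}
In particular no exchangeable scheme is both conditionally and unconditionally
LD-efficient.
\end{theorem}

Efron's weights satisfy (H3) with $I^W=H(\cdot|\Poi(1))$ \cite{tw14}. So (E2)
says that every conditionally LD-efficient scheme produces each such Poisson
mixture at exactly the same exponential cost as Efron's.

\bigskip

Section~\ref{sec:ex} contains examples and counterexamples. The statements above
are proved in order in Sections~\ref{sec:p1}--\ref{sec:p4}, and iid weights are
dealt with in Section~\ref{sec:iid}. The Appendix records a general lemma on
weak LDPs.

\section{Examples of applications}\label{sec:ex}

\subsection{Iid weighted bootstrap}

Let $Y_1,Y_2,\dots$ be iid with any law $\xi\ne\delta_0$ on $\R_+$, and let
$W^n_i=nY_i/(Y_1+\dots+Y_n)$. If the denominator vanishes, give weight $n$ to
one uniformly chosen index. Put $a=\sup\{t:\Lambda_\xi(t)<\infty\}\in[0,\infty]$
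and let $\Lambda^*_\xi$ be the Legendre transform of $\Lambda_\xi$.

\begin{theorem}\label{th:iid}
These weights always satisfy {\rm(B)}. If $a=0$ then $\K\equiv0$. If $a>0$ and
$\nu=f\zeta+\nu^\perp$ is the Lebesgue decomposition, then
\[
\K(\nu;\zeta)=\inf_{s\ge0}\Big\{\int\Lambda^*_\xi(sf)\,d\zeta
+a\,s\,\nu^\perp(\Sigma)\Big\}.
\]
Condition {\rm(UI)} holds if and only if $a=\infty$ and $\xi(\{0\})=0$.
\end{theorem}

The last case is the one studied in \cite{tw14}. The exponential law gives the
Bayesian bootstrap, with $\K(\nu;\zeta)=H(\zeta|\nu)$. The law $\Poi(1)$ gives
$\K(\nu;\zeta)=1-e^{-H(\nu|\zeta)}$. These two expressions appear in
\cite{go00,f21} for compact spaces and in \cite{b21,bs23} for finite spaces,
respectively. By Theorem~\ref{th2} they govern $L^n$ on every Polish space and
for all observations satisfying (H4--H6).

\subsection{Classical divergences}

Suppose that $\varphi\not\equiv0$ has a finite value and a finite right
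derivative at $0$. Then $\psi$ is constant near $-\infty$. An identity
$\psi=\Lambda_\xi$ would force $\xi=\delta_0$, hence $\varphi(z)=az$, hence
$\varphi\equiv0$. So for non-atomic $\mu$ no exchangeable bootstrap has total
variation or Pearson's $\chi^2$ as its rate function. The power divergence
$\varphi(z)=(z^\gamma-\gamma z+\gamma-1)/(\gamma(\gamma-1))$ occurs if and only
if $\gamma\le1$. The laws $\xi$ for $\gamma\le1$ are listed in \cite{b21}.

\subsection{Three counterexamples}\label{sec:sharp}

\emph{Conditions {\rm(B)} and {\rm(UI)} do not imply {\rm(H3)}.} For even $n$
use Efron's weights. For odd $n$ toss a fair coin between Efron's weights and
$(1,\dots,1)$. There are two limit rates, which differ only at $(\delta_1,0)$,
where they equal $1$ and $0$. Thus (H3) fails. Neither is condensing, and both
give the same $\K_I$ because $\rho_1=\delta_1$ forces $\nu=\rho_2$.

\medskip\noindent
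\emph{Neither an LDP for $\mathcal S^n$ in the weak topology, nor {\rm(B)} for
finitely many $k$, is enough.} Fix $k$. Choose $k$ indices at random if $n$ is
even and $k+1$ if $n$ is odd, and share the mass among them according to the
uniform law on the simplex. Then $\mathcal S^n\to\delta_0$ uniformly, and for
$l\le k$ the vector $b^{n,l}$ obeys an LDP with rate $0$ on the simplex. But
$b^{n,k+1}$ is close to the barycenter with probability zero for even $n$, and
with probability bounded below for large odd $n$.

\medskip\noindent
\emph{The Bayesian bootstrap obeys no full LDP when $\Sigma$ is not compact and
$\mu$ is non-atomic with full support.} The points of the array are dense, so we
can pick $u_k$ in row $n_k$, with $n_1<n_2<\cdots$, such that $(u_k)$ has no
cluster point. Let $C_k$ be the compact set of probabilities carried by row
$n_k$ that give mass at least $\frac12$ to $u_k$. A sequence
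$\nu_j\in C_{k_j}$ with $k_j$ unbounded is not tight, so $C=\bigcup_kC_k$ is
closed. The only possible rate function, $H(\mu|\cdot)$, is infinite on $C$. Yet
\[
\P(\mathcal L^{n_k}\in C)\ge\P(W^{n_k}_1\ge n_k/2)=2^{1-n_k}.
\]

\section{Proof of Theorem \ref{th1}}\label{sec:p1}

Until Section~\ref{sec:concl}, $\Sigma$ is a compact metric space. We compute
the local rates $r_\pm$ of Lemma~\ref{lem:local} for $Z_n=(\Pi^n,V^n,L^n)$,
$n\in N$. By (H2) and (H5), given the ranked weights and the observations, we
may take the two lists to be matched by a uniform random bijection.

The LDP for such matchings is due to Trashorras \cite{t08}; see also
\cite{tw14,m16}. We have to follow the large weights as well, so we work
directly with the classical count of contingency tables. Given finite partitions
$(A_u)$ of $\R_+$ and $(C_v)$ of $\Sigma$, let
$T\rho=(\rho(A_u\times C_v))_{u,v}$. If $t$ has the margins prescribed by the two
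lists and $nt$ has integer entries, a uniform matching satisfies $TV^n=t$ with
probability
\begin{equation}\label{eq:table}
\frac{\prod_u(nt_{u\cdot})!\ \prod_v(nt_{\cdot v})!}{n!\ \prod_{u,v}(nt_{uv})!}
=\exp\big(-n\MI(t)+O(\log n)\big).
\end{equation}
By Stirling's formula the error is uniform in $t$. The function $\MI$ is
continuous on tables, and $\MI(T\rho)\le\MI(\rho)$. Moreover
$\MI(T\rho)\uparrow\MI(\rho)$ along refining partitions that generate the Borel
$\sigma$-fields.

\subsection{The upper bound}

\begin{lemma}\label{lem:adm}
If possible values $(p^n,\rho^n,\nu^n)$ of $Z_n$ converge along a subsequence,
their limit $(p,\rho,\nu)$ is admissible. In particular limit rates are infinite
outside $\Y_0$.
\end{lemma}

\begin{proof}
Label the pairs $(w^n_j,x^n_j)$ by decreasing weight. After a diagonal
extraction, $x^n_j\to y_j$ for every $j$. For continuous $h\ge0$ and fixed $q,M$,
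\[
\int h\,d\nu^n\ge\sum_{j\le q}p^n_jh(x^n_j)+\int(w\wedge M)h(x)\,d\rho^n
-\frac{qM\|h\|_\infty}n .
\]
Letting $n\to\infty$ and then $q,M\to\infty$ gives \eqref{eq:adm}. The last
assertion is the case where $\Sigma$ is a point.
\end{proof}

A triple that is not admissible therefore has a neighborhood that $Z_n$ avoids
for all large $n$, and $r_-=\infty$ there.

Now let $(p,\rho,\nu)$ be admissible. Take partitions into continuity sets of
$\rho_1$ and $\rho_2$, so that $T$ is continuous at $\rho$. Fix $\delta>0$ and
closed neighborhoods $U$ of $(\rho_1,p)$ and $U'$ of $\rho_2$. There are only
polynomially many tables. Hence \eqref{eq:table} gives, for a small enough
neighborhood $G$ of the triple,
\[
\P(Z_n\in G)\le\P(\Theta^n\in U)\,\P(\mathcal O^n\in U')\,
\exp\big(-n\MI(T\rho)+n\delta+O(\log n)\big).
\]
Apply the upper bounds for $\Theta^n$ and $\mathcal O^n$, shrink $U$, $U'$ and
$\delta$, and refine the partitions. This proves $r_-\ge J$.

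\subsection{The lower bound}

The main point is that the $o(n)$ largest weights can be sent to prescribed
places at no exponential cost.

\begin{lemma}\label{lem:low}
Let $(p,\rho,\nu)$ be admissible, with $\theta=\rho_1$ and $\zeta=\rho_2$.
Suppose that $m(\theta)=1$ or $\supp\zeta=\Sigma$. Along any sequence of
integers $n\to\infty$, take deterministic weights $w^n_1\ge\dots\ge w^n_n\ge0$
of sum $n$ whose profiles tend to $(\theta,p)$, and deterministic points whose
empirical measures tend to $\zeta$. Under a uniform matching, every neighborhood
$G$ of $(\rho,\nu)$ satisfies
\[
\liminf_n\frac1n\log\P\big((V^n,L^n)\in G\big)\ge-\MI(\rho).
\]
\end{lemma}

\begin{proof}
\emph{Partitions.} Fix $\eps>0$. Split $\R_+$ into $\theta$-continuity intervals
$A_1,\dots,A_k$, the first $k-1$ of length at most $\eps$, with
$\int_{A_k}(1+w)\,d\theta\le\eps$. Split $\Sigma$ into $\zeta$-continuity sets
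$C_1,\dots,C_l$ of diameter at most $\eps$. If $\supp\zeta=\Sigma$, we can
arrange that $\zeta(C_v)>0$ for all $v$. Indeed, the closures of the cells of
positive measure then cover $\Sigma$, and we move each point of a null cell to
the first such cell whose closure contains it. This keeps the diameters and the
continuity property.

\emph{The large weights.} If $m(\theta)=1$, then $\nu=F(\rho)$; we put $r_n=0$
and skip this step. Otherwise let $Q$ be the quantile function of $\theta$, and
fix $0<\eta<1$. The empirical quantile functions tend to $Q$ almost everywhere
and are bounded by $1/\eta$ on $(0,1-\eta)$. Hence
$\frac1n\sum_{i>\eta n}w^n_i\to\int_0^{1-\eta}Q$. Letting $\eta$ tend to $0$
slowly with $n$, we find integers $r_n\to\infty$ such that
\begin{equation}\label{eq:rn}
r_n=o(n),\qquad\frac1n\sum_{i>r_n}w^n_i\to m(\theta).
\end{equation}
Note that \eqref{eq:rn} also holds in the case $r_n=0$.

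We assign a cell $c(i)$ to each $i\le r_n$. Fix an integer $q\ge l/\eps$. For
$i\le q$, let $c(i)$ be the index of the cell containing the point $y_i$ of
\eqref{eq:adm}. The measure $\kappa=\nu-F(\rho)-\sum_{j\le q}p_j\delta_{y_j}$ is
non-negative. The numbers $w^n_i/n$, $q<i\le r_n$, are at most $1/q$, and their
sum tends to $\kappa(\Sigma)$. For each $v<l$, cut this list at the last partial
sum not exceeding $\kappa(C_1\cup\dots\cup C_v)$. This makes $l$ consecutive
groups, and the $v$-th has sum within $1/q+o(1)$ of $\kappa(C_v)$. Put $c(i)=v$
on that group. Then
\begin{equation}\label{eq:large}
\sum_v\Big|\frac1n\sum_{i\le r_n,\ c(i)=v}w^n_i-(\nu-F(\rho))(C_v)\Big|
\le\eps+o(1).
\end{equation}
Let $E_n$ be the event that each $w^n_i$, $i\le r_n$, is matched with a point of
$C_{c(i)}$. Drawing these points one at a time shows that, for large $n$,
\[
\P(E_n)\ge\big(\tfrac12\min_v\zeta(C_v)\big)^{r_n}=e^{-o(n)}.
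\]
When $r_n=0$, let $E_n$ be the sure event.

\emph{The other weights.} Condition on any placement of the large weights that
realizes $E_n$. The other $n'=n-r_n$ weights are matched uniformly with the
remaining points. The margins of their table do not depend on the placement, and
they tend to those of $T\rho$. There are feasible tables $t^n\to T\rho$. To get
them, put $\lfloor(1-\delta_n)n'\rho(A_u\times C_v)\rfloor$ pairs in cell
$(u,v)$, with $\delta_n\to0$ slowly enough that no margin is exceeded, and pair
the $o(n)$ leftover items arbitrarily. Let $E'_n\subset E_n$ be the event that
this table equals $t^n$. By \eqref{eq:table},
\[
\P(E'_n)\ge\exp\big(-n\MI(\rho)-o(n)\big).
\]

\emph{Location of $(V^n,L^n)$ on $E'_n$.} Let $d_{BL}$ be the distance defined
by $1$-Lipschitz test functions bounded by $1$, with the sum metric on
$\R_+\times\Sigma$. All error terms below are uniform on $E'_n$. Since
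$TV^n\to T\rho$, we have $d_{BL}(V^n,\rho)\le4\eps+o(1)$.

For $u<k$, the weights of index $i>r_n$ that fall in cell $(u,v)$ contribute to
$L^n(C_v)$ an amount within $\eps\rho(A_u\times C_v)+o(1)$ of
$\int_{A_u\times C_v}w\,d\rho$. By \eqref{eq:rn}, the total contribution of the
weights of index $i>r_n$ that lie in $A_k$ tends to
$m(\theta)-\int_{A_k^c}w\,d\theta=\int_{A_k}w\,d\theta\le\eps$. Together with
\eqref{eq:large} this gives $\sum_v|L^n(C_v)-\nu(C_v)|\le4\eps+o(1)$, and so
$d_{BL}(L^n,\nu)\le6\eps+o(1)$. For small $\eps$ and large $n$, the event $E'_n$
therefore implies $(V^n,L^n)\in G$.
\end{proof}

Let $J(p,\rho,\nu)<\infty$, with $\theta=\rho_1$ and $\zeta=\rho_2$. Suppose
first that $m(\theta)=1$ or $\supp\zeta=\Sigma$. Fix $G$ as in the lemma and
$\delta>0$. There are open neighborhoods $U$ of $(\theta,p)$ and $U'$ of $\zeta$
with the following property. For all large $n$, on
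$\{\Theta^n\in U,\ \mathcal O^n\in U'\}$, the conditional probability of
$\{(V^n,L^n)\in G\}$ is at least $e^{-n(\MI(\rho)+\delta)}$. Otherwise,
shrinking $U$ and $U'$ would produce sequences that contradict the lemma. We may
take $U$ as small as we like, so the lower bounds for the independent variables
$\Theta^n$ and $\mathcal O^n$ give $r_+(p,\rho,\nu)\le J(p,\rho,\nu)$.

In the remaining case $I$ is condensing, and (H6) provides measures
$\zeta_k\to\zeta$. Let $(W,X)$ have law $\rho$. Choose $X_k$ of law $\zeta_k$,
conditionally independent of $W$ given $X$, with $X_k\to X$ in probability. Let
$\rho^k$ be the law of $(W,X_k)$. Then $\rho^k\to\rho$, and
$F(\rho^k)\to F(\rho)$ because $W$ is integrable. Also $\MI(\rho^k)\le\MI(\rho)$
by the data processing inequality. With $\nu^k=F(\rho^k)+\nu-F(\rho)$, the
triples $(p,\rho^k,\nu^k)$ are admissible and tend to $(p,\rho,\nu)$. Since
$r_+$ is lsc,
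\[
r_+(p,\rho,\nu)\le\liminf_kJ(p,\rho^k,\nu^k)\le J(p,\rho,\nu).
\]

\subsection{Conclusion of the proof}\label{sec:concl}

For compact $\Sigma$ we have shown that $r_-=r_+=J$. The state space is compact,
so $Z_n$ obeys a full LDP with good rate function $J$. The contraction principle
gives the LDP for $L^n$, and the minimum defining $K_I$ is attained.

A general Polish space $\Sigma$ is a dense Borel subspace of a compact metric
space $\bar\Sigma$. Then $M_1(\Sigma)$ is a Borel topological subspace of
$M_1(\bar\Sigma)$, and likewise for $\mathcal M$. Our hypotheses remain true on
$\bar\Sigma$, with $I^X$ extended by $+\infty$. Let $\bar J$ and $\bar K_I$ be
the resulting rate functions. If $\bar J(p,\rho,\nu)<\infty$ and $\nu(\Sigma)=1$,
then $\rho_2(\Sigma)=1$, and $y_j\in\Sigma$ whenever $p_j>0$. Thus $\bar J$ and
$\bar K_I$ restrict to $J$ and $K_I$, and the minimum is still attained. Local
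rates are unchanged on passing to a subspace that carries the random variables,
so both weak LDPs follow from Lemma~\ref{lem:local}.

If $I$ is not condensing, $\bar J(p,\rho,\nu)<\infty$ forces $\nu=F(\rho)$, which
is carried by $\Sigma$. The level sets of $\bar J$ then lie in the subspace, and
\cite[Lemma 4.1.5]{dz98} gives the full LDPs with good rate functions.

Finally, suppose that $I(\theta,p)<\infty$ and $d=1-m(\theta)>0$. Then
$|p|\le d$. Taking $\rho=\theta\otimes\zeta$ and $y_j=y$ for all $j$, we get
\begin{equation}\label{eq:atom}
\K_I\big((1-d)\zeta+d\,\delta_y\,;\zeta\big)\le I(\theta,p)
\qquad\text{for all }\zeta\in M_1(\Sigma),\ y\in\Sigma .
\end{equation}
Choose $\zeta$ with $I^X(\zeta)=0$ and let $y$ vary. If $\Sigma$ is not compact,
this shows that a level set of $K_I$ is not tight. \qed

\section{Proof of Theorem \ref{th2}}

(c)$\Rightarrow$(d). This follows, with the formula for $K$, from
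Theorem~\ref{th1} and Lemma~\ref{lem:local}.

(d)$\Rightarrow$(a). Take $\Sigma=\{1,\dots,k\}$ and $x^n_i=\lceil ki/n\rceil$.

(a)$\Rightarrow$(b). Take $\Sigma=[0,1]$ and $x^n_i=i/n$. For each $k$, the
measure $\sum_jb^{n,k}_j\delta_{j/k}$ obeys an LDP and lies within $1/k$ of
$\mathcal L^n$ for $d_{BL}$. A sequence that has exponentially good
approximations obeying LDPs obeys a weak LDP \cite[Theorem 4.2.16(a)]{dz98}.

(b)$\Rightarrow$(c). Let $\Sigma$ and $\mu$ be the space and the limit in (b).
By Theorem~\ref{th1} and Lemma~\ref{lem:local}, $\K_I(\cdot\,;\mu)$ is the same
for all limit rates. Let $\Sigma'$ be Polish, $\zeta\in M_1(\Sigma')$, and let
$\ell$ be Lebesgue measure on $[0,1]$. Any two non-atomic Polish probability
spaces are related by a measure-preserving Borel isomorphism
\cite[Theorem 17.41]{k95}, and \eqref{eq:K} involves only the Borel structure.
We may therefore take $(\Sigma,\mu)=(\Sigma'\times[0,1],\zeta\otimes\ell)$. It is
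now enough to check that
\[
\K_I(\nu';\zeta)=\inf\{\K_I(\nu;\mu):\ \nu\text{ has first marginal }\nu'\}.
\]
Projection onto $\Sigma'$ preserves admissibility and does not increase $\MI$,
which gives ``$\le$''. Conversely, let $(p,\rho',\nu')$ be admissible with
$\rho'_2=\zeta$, and put
\[
\rho=\rho'\otimes\ell,\qquad
\nu=F(\rho')\otimes\ell+(\nu'-F(\rho'))\otimes\delta_0 .
\]
Then $(p,\rho,\nu)$ is admissible and has the same cost, $\rho_2=\mu$, and $\nu$
has first marginal $\nu'$. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

We first show that (UI) holds if and only if no limit rate is condensing. The
event in (UI) is $\{\Theta^n\in C_{M,\eps}\}$, where
\[
C_{M,\eps}=\Big\{(\theta,p)\in\Y:\int(w\wedge M)\,d\theta\le1-\eps\Big\}.
\]
As $M\to\infty$ these compact sets decrease to $\{m(\theta)\le1-\eps\}$. A point
with $m(\theta)<1-\eps$ is interior to all of them, so a condensing limit rate
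contradicts (UI). Conversely, if (UI) fails, there are $\eps>0$, $c<\infty$ and
$n_1<n_2<\cdots$ with $\P(\Theta^{n_k}\in C_{k,\eps})\ge e^{-cn_k}$. Let $I$ be a
limit rate along a subsequence of $(n_k)$. The compact set $\{I\le c\}$ meets
every $C_{M,\eps}$, hence their intersection, so $I$ is condensing.

Under (B) and (UI), Theorems~\ref{th1} and~\ref{th2} show that every subsequence
of $(L^n)$ has a further subsequence that obeys a full LDP with the same good
rate function $K$. So the whole sequence obeys it. The necessity of (B) is part
of Theorem~\ref{th2}. That of (UI) follows from the last assertion of the
corollary, which we now prove.

Let $I$ be a limit rate with $c=I(\theta,p)<\infty$ and $d=1-m(\theta)>0$. Fix
$y\notin\supp\mu$ and an array in $\supp\mu$ with limit $\mu$. For $k\ge2$, form
a modified array whose $n$-th row consists of the original row number
$n-\lfloor n/k\rfloor$ and $\lfloor n/k\rfloor$ copies of $y$. Its limit
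$\mu_k=(1-\frac1k)\mu+\frac1k\delta_y$ has full support in
$\supp\mu\cup\{y\}$. By Theorem~\ref{th1} on this space and \eqref{eq:atom}, we
can choose $n_k>n_{k-1}+1$ such that row $n_k$ of the $k$-th modified array has
empirical measure within $1/k$ of $\mu_k$ and satisfies
\[
\P\big(d_{BL}(\mathcal L^{n_k},(1-d)\mu_k+d\,\delta_y)<1/k\big)\ge e^{-(c+1)n_k}.
\]
Use that row for $n=n_k$, and the original rows for all other $n$. The new array
has limit $\mu$. At $\nu=(1-d)\mu+d\,\delta_y$ we have $r_-(\nu)\le c+1$. On the
other hand $r_+(\nu)=\infty$, because $\mathcal L^n$ is carried by $\supp\mu$
for infinitely many $n$. By Lemma~\ref{lem:local} there is no weak LDP. \qed

\section{Proof of Theorem \ref{th3}}

\subsection{Weights with a prescribed limit rate}

By Theorem~\ref{th1}, every rate function of $\mathcal L^n$ has the stated form.
For the converse it suffices to build weights whose profiles obey an LDP with
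the given rate function $I$.

Let $z=(\theta,p)\in\Y_0$, let $Q$ be the quantile function of $\theta$ with
$Q(0)=0$, and let $r=\lfloor\sqrt n\rfloor$, $n\ge4$. Form a vector $w^n(z)$ from
\begin{itemize}
\item the numbers $Q((i-1)/n)$, $1\le i\le n-2r$;
\item the numbers $np_1,\dots,np_r$;
\item $r$ equal numbers that bring the total to $n$.
\end{itemize}
The last ones are non-negative because $m(\theta)+|p|\le1$. Entries of the first
and third kinds are at most $n/r$. Hence the profile of $w^n(z)$ tends to $z$.

Let $(z_k,c_k)_{k\ge1}$ be dense in $\{(z,c):I(z)\le c<\infty\}$, with $c_1=0$.
Let $k_n\le n$ tend to infinity so slowly that the distance from $z_k$ to the
profile of $w^n(z_k)$ tends to $0$ uniformly in $k\le k_n$. Draw $k\le k_n$ with
probability proportional to $e^{-nc_k}$, and permute $w^n(z_k)$ uniformly. The
normalizing constant lies in $[1,n]$. Density of the sequence gives $r_+\le I$.
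For large $n$,
\[
\P\big(\Theta^n\in B(z,\eps)\big)\le n\exp\Big(-n\inf_{B(z,2\eps)}I\Big),
\]
which gives $r_-\ge I$. This proves the first part.

\subsection{Divergences: sufficiency}

\begin{lemma}\label{lem:tilt}
Let $\xi\in M_1(\R_+)$ and $a\in[0,\infty]$ be such that $\Lambda=\Lambda_\xi$ is
finite on $(-\infty,a)$, and put $\varphi(z)=\sup_{t<a}\{tz-\Lambda(t)\}$. For
$\zeta\in M_1(\Sigma)$ and a finite measure $\nu=f\zeta+\nu^\perp$,
\[
\inf_{\rho:\ \rho_2=\zeta,\ F(\rho)\le\nu}
\big\{H(\rho|\xi\otimes\zeta)+a\,(\nu(\Sigma)-m(\rho_1))\big\}
=\int\varphi(f)\,d\zeta+a\,\nu^\perp(\Sigma).
\]
\end{lemma}

\begin{proof}
Put $c(\gamma,z)=H(\gamma|\xi)+a(z-m(\gamma))$ for $m(\gamma)\le z$. The
constraint on $\rho$ says that $m(\rho_x)\le f(x)$ almost everywhere, and the
quantity to be minimized is $\int c(\rho_x,f(x))\,\zeta(dx)+a\nu^\perp(\Sigma)$.
From $H(\gamma|\xi)\ge tm(\gamma)-\Lambda(t)$ we get $c(\gamma,z)\ge\varphi(z)$.
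It remains to achieve equality, measurably in $z$, whenever $\varphi(z)<\infty$.

Let $z_0=\Lambda'(-\infty)=\min\supp\xi$ and $z_1=\Lambda'(a-)$. Finiteness of
$\varphi(z)$ implies $z\ge z_0$.
\begin{itemize}
\item If $z=z_0$, take $\gamma=\delta_z$. Its cost is
$-\log\xi(\{z\})=\lim_{t\to-\infty}(tz-\Lambda(t))$.
\item If $z_0<z<z_1$, take $\gamma=\xi_t$ with $\Lambda'(t)=z$. Its cost is
$tz-\Lambda(t)$.
\item If $z\ge z_1$ and $a<\infty$, then $\Lambda(a)<\infty$ and $m(\xi_a)=z_1$
by monotone convergence. Take $\gamma=\xi_a$, of cost $az-\Lambda(a)$.
\item If $z\ge z_1$ and $a=\infty$, then $z_1=\max\supp\xi$, and
$\varphi(z)<\infty$ forces $z=z_1$. Take $\gamma=\delta_z$, of cost
$\lim_{t\to\infty}(tz-\Lambda(t))$.
\end{itemize}
In each case the cost is at most $\varphi(z)$.
\end{proof}

Let $\varphi$ be a divergence function. Its conjugate $\psi$ is convex,
non-decreasing and lsc. It is finite on $(-\infty,a)$ and infinite on
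$(a,\infty)$, so that $\varphi(z)=\sup_{t<a}\{tz-\psi(t)\}$. Suppose that
$\psi=\Lambda_\xi$ on $(-\infty,a)$. Define $I=\infty$ outside $\Y_0$, and on
$\Y_0$
\[
I(\theta,p)=H(\theta|\xi)+a(1-m(\theta))
=\sup_{t<a}\{H(\theta|\xi_t)+t-\Lambda_\xi(t)\}.
\]
The second expression shows that $I$ is lsc. We may take $p=0$ in \eqref{eq:K}.
The chain rule
\begin{equation}\label{eq:chain}
\MI(\rho)+H(\rho_1|\xi)=H(\rho|\xi\otimes\rho_2)
\end{equation}
and Lemma~\ref{lem:tilt} then give $\K_I(\cdot\,;\mu)=D_\varphi(\cdot|\mu)$. In
particular $\min I\le D_\varphi(\mu|\mu)=0$, so the first part of the theorem
applies.

\subsection{Divergences: necessity}\label{sec:nec}

Let $\mu$ be non-atomic, and suppose that $\mathcal L^n$ obeys a weak LDP with
rate function $D_\varphi(\cdot|\mu)$. Let $I$ be any limit rate, so that
$\K_I(\cdot\,;\mu)=D_\varphi(\cdot|\mu)$. We show that the minimizers in
\eqref{eq:K} solve an entropic transport problem. The following classical fact
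then identifies them (\cite{c75,rt93}; it also follows from
\cite[Proposition 2.2]{bgn22}).

\begin{quote}
Let $\theta,\mu$ be probabilities on Polish spaces and let $c\ge0$ be measurable
and $\theta\otimes\mu$-integrable. The minimizer of
$\int c\,d\rho+H(\rho|\theta\otimes\mu)$ among couplings of $\theta$ and $\mu$
has density $g(w)h(x)e^{-c(w,x)}$ with respect to $\theta\otimes\mu$, where $g$
and $h$ are measurable with values in $(0,\infty)$.
\end{quote}

\begin{lemma}\label{lem:key}
Let $f$ be a bounded probability density with respect to $\mu$, and let $\beta$
be a bounded Borel function with $\beta(x)\in\partial\varphi(f(x))$ for all $x$.
There are $\rho\in\mathcal M$ with $\rho_2=\mu$ and a $\sigma$-finite measure
$\chi$ on $\R_+$ such that
\begin{itemize}
\item[\rm(i)] $I(\rho_1,0)+\MI(\rho)=\int\varphi(f)\,d\mu<\infty$;
\item[\rm(ii)] $\Lambda_\chi(\beta(x))$ is finite and $\rho_x=\chi_{\beta(x)}$
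for almost every $x$;
\item[\rm(iii)] $m(\rho_x)=f(x)$ for almost every $x$ with $\beta(x)<\sup\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgradient inequality gives $\varphi(f)\le\beta\,(f-1)$ and $\beta\le a$.
It also gives, for every $\nu'\in M_1(\Sigma)$,
\begin{equation}\label{eq:sub}
D_\varphi(\nu'|\mu)-\int\beta\,d\nu'\ \ge\ \int(\varphi(f)-\beta f)\,d\mu .
\end{equation}
By Theorem~\ref{th1}, the infimum defining $\K_I(f\mu;\mu)$ is attained at some
$(p,\rho)$. Since $f\mu$ has no atom, $p=0$. This proves (i).

Let $\theta=\rho_1$ and $\kappa=f\mu-F(\rho)\ge0$. Take any coupling $\rho'$ of
$\theta$ and $\mu$, and any measure $\kappa'\ge0$ with the same mass as $\kappa$.
With $\nu'=F(\rho')+\kappa'$, the triple $(0,\rho',\nu')$ is admissible. Hence
$I(\theta,0)+\MI(\rho')\ge D_\varphi(\nu'|\mu)$, and by \eqref{eq:sub}
\[
I(\theta,0)+\Big[\MI(\rho')-\int w\beta(x)\,d\rho'\Big]-\int\beta\,d\kappa'
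\ \ge\ \int(\varphi(f)-\beta f)\,d\mu .
\]
By (i), equality holds at $(\rho',\kappa')=(\rho,\kappa)$. Varying $\kappa'$
shows that $\kappa$ is carried by $\{\beta=\sup\beta\}$, which is (iii). Varying
$\rho'$ shows that $\rho$ minimizes the bracket. Up to a constant, this is the
problem quoted above with $c(w,x)=w(\sup\beta-\beta(x))$, which is integrable
because $m(\theta)\le1$. So (ii) holds with
$\chi(dw)=g(w)e^{-w\sup\beta}\theta(dw)$.
\end{proof}

Call a probability $\lambda(db,dz)$ \emph{balanced} if it has compact support in
$\{(b,z):b\in\partial\varphi(z)\}$ and $\int z\,d\lambda=1$. Since $\mu$ is
non-atomic, every balanced $\lambda$ is the law under $\mu$ of a pair
$(\beta,f)$ as in the lemma. For $s<t<a$, let $\lambda_{s,t}$ be the law of
$(U,\psi'(U))$, where $U$ is uniform on $(s,t)$ and $\psi'$ is the right
derivative. Let $\mathcal D(s,t)$ be the set of balanced laws that dominate a
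positive multiple of $\lambda_{s,t}$. This set is not empty. Indeed, $\varphi$
has subgradients at points on both sides of $1$, so the mean of $z$ can be
adjusted by mixing $\lambda_{s,t}$ with a Dirac mass.

Apply Lemma~\ref{lem:key} to some $\lambda\in\mathcal D(s,t)$. By (ii),
$\Lambda_\chi$ is finite almost everywhere on $(s,t)$, hence everywhere on
$(s,t)$. By (iii), $\Lambda_\chi'=\psi'$ almost everywhere on $(s,t)$.
Multiplying $\chi$ by a constant does not affect (ii), so we normalize it to have
\[
\Lambda_\chi=\psi\quad\text{on }(s,t).
\]
A measure is determined by its Laplace transform on an interval where the
transform is finite, and any two of our intervals lie in a third. Therefore the
normalized $\chi$ is one and the same measure $\xi$ for all $s$, $t$ and
$\lambda$, and $\Lambda_\xi=\psi$ on $(-\infty,a)$. Since $b\le\psi(b)\le0$ for
$b<0$, letting $b\uparrow0$ shows that $\xi$ is a probability. This proves the
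necessity.

For $\lambda\in\mathcal D(s,t)$ we now know that $\rho_x=\xi_{\beta(x)}$. So
$\rho_1=\theta_\lambda:=\int\xi_b\,\lambda(db,dz)$, and (i) gives
$I(\theta_\lambda,0)\le\int\varphi(z)\,d\lambda$. Apply this to
$(1-\eps)\delta_{(0,1)}+\eps\lambda\in\mathcal D(s,t)$:
\[
I\big((1-\eps)\xi+\eps\theta_\lambda,0\big)\le\eps\int\varphi(z)\,d\lambda .
\]
Letting $\eps\to0$ gives $m(\xi)\le1$ and $I(\xi,0)=0$. This holds for every
limit rate, which proves the last assertion of the theorem. \qed

\section{Proof of Theorem \ref{th4}}\label{sec:p4}

\subsection{Conditional efficiency}

By Theorem~\ref{th1} and Lemma~\ref{lem:local}, the weak LDP with rate function
$H(\cdot|\mu)$ holds if and only if $\K_I(\cdot\,;\mu)=H(\cdot|\mu)$ for every
limit rate $I$. In that case no limit rate is condensing, by \eqref{eq:atom}, and
Corollary~\ref{cor} makes the LDP a full one.

First, (E1) is equivalent to $\K_I(\cdot\,;\mu)\ge H(\cdot|\mu)$. Indeed,
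\eqref{eq:atom} shows that this inequality excludes condensation. Without
condensation only the triples $(0,\rho,F(\rho))$ contribute to \eqref{eq:K}, and
$H(F(\rho)|\mu)=\int m(\rho_x)\log m(\rho_x)\,d\mu$.

Next, $H=D_\varphi$ for $\varphi(z)=z\log z-z+1=H(\Poi(z)|\Poi(1))$. Here
$\xi=\Poi(1)$ and $\xi_b=\Poi(e^b)$, and $b\in\partial\varphi(z)$ means $z=e^b$.
For a bounded density $f>0$ let $\rho^f(dw,dx)=\Poi(f(x))(dw)\,\mu(dx)$. Then
$F(\rho^f)=f\mu$, and by \eqref{eq:chain}
\begin{equation}\label{eq:poi}
\MI(\rho^f)+H(\rho^f_1|\Poi(1))=H(f\mu|\mu)<\infty .
\end{equation}

Suppose that the LDP holds. Comparing \eqref{eq:poi} with
Lemma~\ref{lem:key}(i) gives
$I(\theta_\lambda,0)=H(\theta_\lambda|\Poi(1))<\infty$ for all
$\lambda\in\mathcal D(0,1)$. A law $\theta$ as in (E2) equals
$\int\xi_b\,d\lambda_0$ for a finitely supported balanced $\lambda_0$. Use
$(1-\eps)\lambda_0+\eps\lambda\in\mathcal D(0,1)$ and let $\eps\to0$. Lower
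semi-continuity of $I$ and convexity of $H$ give
$I(\theta,0)\le H(\theta|\Poi(1))$. For the reverse inequality write
$\theta=\rho^f_1$ with $f$ simple, and combine \eqref{eq:poi} with
$H(f\mu|\mu)=\K_I(f\mu;\mu)\le\MI(\rho^f)+I(\theta,0)$. Thus (E1) and (E2) are
necessary.

Conversely, (E2) and \eqref{eq:poi} give $\K_I(f\mu;\mu)\le H(f\mu|\mu)$ for
simple densities $f>0$. For a general density $f$ put
$f_k=(1-\frac1k)\mathbb E_\mu[f|\mathcal F_k]+\frac1k$, where the finite
$\sigma$-fields $\mathcal F_k$ increase and generate the Borel sets. Then
$f_k\to f$ in $L^1(\mu)$, and $H(f_k\mu|\mu)\le H(f\mu|\mu)$ by Jensen's
inequality. Since $\K_I(\cdot\,;\mu)$ is lsc, it is at most $H(\cdot|\mu)$
everywhere. With (E1) we get equality.

\subsection{Unconditional efficiency}

The total variation distance between $L^n$ and $\mathcal O^n$ is at most
$\frac1n\sum_i|W^n_i-1|$. The stated condition therefore makes them exponentially
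equivalent, and it is sufficient by Sanov's theorem.

Conversely, assume the LDP and let $I$ be a limit rate. As $I^X=H(\cdot|\mu)$,
Theorem~\ref{th1} gives
\[
H(\nu|\mu)\le I(\rho_1,p)+H(\rho|\rho_1\otimes\mu)
\]
for every admissible triple. Let $I(\theta,p)<\infty$. By \eqref{eq:atom},
$m(\theta)=1$, and so $p=0$. Suppose that $\theta\ne\delta_1$. Then
\[
0<s:=\theta((1,\infty))<t:=\int_{(1,\infty)}w\,d\theta .
\]
Choose $A$ with $\mu(A)=\eps$, and let
$\rho=\theta|_{(1,\infty)}\otimes\mu(\cdot|A)+\theta|_{[0,1]}\otimes\mu$. The
measure $\nu=F(\rho)$ satisfies $\nu(A)\ge t$, so
\[
t\log\frac1\eps-\log2\le H(\nu|\mu)\le I(\theta,0)+s\log\frac1\eps .
\]
This is false for small $\eps$. Hence every limit rate is infinite away from
$(\delta_1,0)$. By (H1), $\frac1n\sum_i|W^n_i-1|=2\int(1-w)_+\,d\mathcal S^n$.
This is a continuous function of $\Theta^n$ that vanishes at $(\delta_1,0)$, so
the upper bound for $\Theta^n$ gives the condition. Finally, such limit rates
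violate (E2) at $\theta=\Poi(1)$, which proves the last assertion. \qed

\section{Large deviations of iid sample weights}\label{sec:iid}

We prove Theorem~\ref{th:iid}. Let $E$ be $\R_+$ with the point $0$ made
isolated. This is a Polish space with the usual Borel sets. The pair
$\Gamma^n=(\frac1n\sum_i\delta_{Y_i},\frac1n\sum_iY_i)$ takes its values in the
closed set
\[
\mathcal C=\{(\gamma,s)\in M_1(E)\times\R_+:\ m(\gamma)\le s\}.
\]
Cram\'er's theorem in its general form \cite[Theorem 6.1.3]{dz98} needs no
moment assumption. It gives a weak LDP for $\Gamma^n$, with rate function
\begin{align*}
R(\gamma,s)&=\sup_{h\in C_b(E),\,t\in\R}
\Big\{\int h\,d\gamma+ts-\log\int e^{h(y)+ty}\xi(dy)\Big\}\\
&=\sup_{t:\,\Lambda_\xi(t)<\infty}\{H(\gamma|\xi_t)+ts-\Lambda_\xi(t)\}
=H(\gamma|\xi)+a\,(s-m(\gamma))
\end{align*}
on $\mathcal C$. (Rate functions of this form are familiar from $\ell^p$
spheres, see \cite{kr18}.) Let $\mathcal G(\gamma,s)$ be the image of $\gamma$
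under $y\mapsto y/s$, as in \cite{tw14}, and put
$\mathcal G(\delta_0,0)=\delta_0$. This map is continuous on $\mathcal C$. At
$(\delta_0,0)$ the reason is that $\gamma_k\to\delta_0$ in $M_1(E)$ means
$\gamma_k(\{0\})\to1$. Moreover $\mathcal S^n$ is within $1/n$ of
$\mathcal G(\Gamma^n)$ in total variation.

We claim that every limit rate $I$ satisfies
\begin{equation}\label{eq:IR}
I(\mathcal G(\gamma,s),0)\le R(\gamma,s)\qquad\text{on }\mathcal C .
\end{equation}
If $s=m(\gamma)>0$, then $\theta=\mathcal G(\gamma,s)$ has mean one, so
$I(\theta,0)=\min_pI(\theta,p)$. The claim then follows from the lower bound for
$\Gamma^n$ and the upper bound for $\Theta^n$. In the other cases we may assume
$R(\gamma,s)<\infty$. Since $I$ is lsc, it is enough to find $\gamma_k$ with
$0<m(\gamma_k)<\infty$, $(\gamma_k,m(\gamma_k))\to(\gamma,s)$ and
$\limsup H(\gamma_k|\xi)\le R(\gamma,s)$. Write $\xi^M=\xi(\cdot\,|[0,M])$.
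\begin{itemize}
\item If $s=0$, take $\gamma_k=(1-\frac1k)\delta_0+\frac1k\xi^M$ with a fixed
large $M$.
\item If $s>m(\gamma)$, then $a<\infty$. By the Cauchy--Hadamard formula there
are integers $j_k\to\infty$ with $-j_k^{-1}\log\xi([j_k,j_k+1))\to a$. Take
\[
\gamma_k=(1-\eps_k)\gamma+\eps_k\,\xi(\cdot\,|[j_k,j_k+1)),\qquad
\eps_k=(s-m(\gamma))/j_k .
\]
\end{itemize}
In both cases the entropy bound follows from convexity. This proves
\eqref{eq:IR}.

If $a=0$, apply \eqref{eq:IR} to $(\xi^M,s)$, and let $s\to\infty$ and then
$M\to\infty$. This gives $I(\delta_0,0)=0$. Every triple
$(0,\delta_0\otimes\zeta,\nu)$ is admissible, so $\K_I\equiv0$.

If $a>0$, then $\Gamma^n$ is exponentially tight, by Sanov's theorem and
Chernoff's bound. The contraction principle gives
\begin{equation}\label{eq:IW}
\min_pI(\theta,p)=\inf\{R(\gamma,s):\mathcal G(\gamma,s)=\theta\}.
\end{equation}
By \eqref{eq:IR} the minimum is attained at $p=0$. Replacing $p$ by $0$ preserves
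admissibility, so
\[
\K_I(\nu;\zeta)=\inf\{\MI(\rho)+R(\gamma,s):\ \rho_2=\zeta,\ F(\rho)\le\nu,\
\mathcal G(\gamma,s)=\rho_1\}.
\]
The value at $s=0$ is $H(\delta_0|\xi)=\Lambda^*_\xi(0)$. For fixed $s>0$,
multiply the first coordinate of $\rho$ by $s$, and apply \eqref{eq:chain} and
Lemma~\ref{lem:tilt} to the measure $s\nu$. This yields the announced formula.

In both cases $\K_I$ does not depend on $I$, so (B) holds by Theorem~\ref{th2}.
If $a<\infty$ or $\xi(\{0\})>0$, then \eqref{eq:IR} shows that $I$ is condensing.
Otherwise $R$ is finite only when $s=m(\gamma)>0$, and \eqref{eq:IW} shows that
$I$ is not condensing. The assertion on (UI) follows from the first paragraph of
Section~\ref{sec:cor}. \qed

\appendix

\section{Weak LDPs and subsequences}

For random elements $Z_n$ of a Polish space, with open balls $B(z,\eps)$, put
\begin{align*}
r_-(z)&=-\lim_{\eps\to0}\limsup_n\frac1n\log\P(Z_n\in B(z,\eps)),\\
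r_+(z)&=-\lim_{\eps\to0}\liminf_n\frac1n\log\P(Z_n\in B(z,\eps)).
\end{align*}
Both functions are lsc, and $r_-\le r_+$. The following lemma is standard.

\begin{lemma}\label{lem:local}
The following are equivalent:
{\rm(1)} $r_-=r_+=R$;
{\rm(2)} $(Z_n)$ obeys a weak LDP with rate function $R$;
{\rm(3)} every subsequence has a further subsequence that obeys a weak LDP with
rate function $R$.
\end{lemma}

\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Theorem 4.1.11]{dz98}, and
(2)$\Rightarrow$(3) is clear. Assume (3). If $r_+(z)>c$, some ball around $z$ has
probability at most $e^{-cn}$ along a subsequence, so $R(z)\ge c$. If
$r_-(z)<c$, inner regularity gives $n_1<n_2<\cdots$ and compact sets
$C_k\subset B(z,1/k)$ with $\P(Z_{n_k}\in C_k)\ge e^{-cn_k}$. The set
$\{z\}\cup\bigcup_{k\ge l}C_k$ is compact, so $\inf_{B(z,1/l)}R\le c$ for every
$l$. Since $R$ is lsc, $R(z)\le c$. Thus $r_+\le R\le r_-$.
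\end{proof}

\begin{thebibliography}{99}
\bibitem{bb95} P.~Barbe and P.~Bertail. \emph{The Weighted Bootstrap}. Lecture
Notes in Statistics 98, Springer, 1995.
\bibitem{bj88} J.~R. Baxter and N.~C. Jain. A comparison principle for large
deviations. \emph{Proc. Amer. Math. Soc.} 103, 1988.
\bibitem{bgn22} E.~Bernton, P.~Ghosal and M.~Nutz. Entropic optimal transport:
geometry and large deviations. \emph{Duke Math. J.} 171, 2022. arXiv:2102.04397.
\bibitem{b21} M.~Broniatowski. Minimum divergence estimators, maximum likelihood
and the generalized bootstrap. \emph{Entropy} 23, 2021. arXiv:2011.01617.
\bibitem{bs23} M.~Broniatowski and W.~Stummer. A precise bare simulation
approach to the minimization of some distances. I. Foundations. \emph{IEEE
Trans. Inform. Theory} 69, 2023.
\bibitem{c75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions
and minimization problems. \emph{Ann. Probab.} 3, 1975.
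\bibitem{dz98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and
Applications}, second edition. Springer, 1998.
\bibitem{f21} S.~Feng. Large deviations for randomly weighted sums of random
measures. arXiv:2106.12493, 2021.
\bibitem{go00} A.~J. Ganesh and N.~O'Connell. A large-deviation principle for
Dirichlet posteriors. \emph{Bernoulli} 6, 2000.
\bibitem{k73} O.~Kallenberg. Canonical representations and convergence criteria
for processes with interchangeable increments. \emph{Z. Wahrsch. Verw. Gebiete}
27, 1973.
\bibitem{k95} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer,
1995.
\bibitem{kr18} S.~S. Kim and K.~Ramanan. A conditional limit theorem for
high-dimensional $\ell^p$-spheres. \emph{J. Appl. Probab.} 55, 2018.
\bibitem{ls87} J.~Lynch and J.~Sethuraman. Large deviations for processes with
independent increments. \emph{Ann. Probab.} 15, 1987.
\bibitem{mnp07} M.~Ma\"\i da, J.~Najim and S.~P\'ech\'e. Large deviations for
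weighted empirical mean with outliers. \emph{Stochastic Process. Appl.} 117,
2007.
\bibitem{m16} S.~Mukherjee. Estimation in exponential families on permutations.
\emph{Ann. Statist.} 44, 2016.
\bibitem{n02} J.~Najim. A Cram\'er type theorem for weighted random variables.
\emph{Electron. J. Probab.} 7, paper 4, 2002.
\bibitem{p91} A.~Puhalskii. On functional principle of large deviations. In
\emph{New Trends in Probability and Statistics}, vol.~1, VSP, 1991.
\bibitem{rt93} L.~R\"uschendorf and W.~Thomsen. Note on the Schr\"odinger
equation and $I$-projections. \emph{Statist. Probab. Lett.} 17, 1993.
\bibitem{t08} J.~Trashorras. Large deviations for symmetrised empirical
measures. \emph{J. Theoret. Probab.} 21, 2008.
\bibitem{tw14} J.~Trashorras and O.~Wintenberger. Large deviations for
bootstrapped empirical measures. \emph{Bernoulli} 20, 1845--1878, 2014.
Hypotheses and results are quoted from the preprint arXiv:1110.4620.
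\end{thebibliography}

\end{document}
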